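\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title[Center-stable manifolds for arbitrary potentials]{Center-stable manifolds and generic scattering for the defocusing energy critical wave equation with an arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing quintic wave equation on $\R^3$ with a potential that is $O(|x|^{-\beta})$, $\beta>2$. No symmetry, genericity or spectral condition is assumed. We prove that the set of data scattering to a steady state $\phi$ is always path connected. It is a $C^1$ manifold of codimension equal to the Morse index of $\phi$ if and only if $\phi$ is a strict local minimax point of the static energy. In that case it is $C^\infty$ and diffeomorphic to a Hilbert space. We also prove that, for every potential, the static energy has finitely many local minimizers, and that an open dense set of data scatter to them. This gives the sharp form of a theorem of Jia, Liu, Schlag and Xu and answers their question on the generic behavior of nonradial solutions.
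\end{abstract}

\maketitle

\section{Introduction}

Given $\beta>2$, let $Y$ be the space of $V\in C(\R^3)$ with $\sup_x\la x\ra^\beta|V(x)|<\infty$. For $V\in Y$ we consider
\begin{equation}\label{eq}
\partial_{tt}u-\Delta u-Vu+u^5=0
\end{equation}
with real data $\vec u(0)=(u,\partial_tu)(0)$ in $\HH=\dot H^1\times L^2(\R^3)$. There is a unique global solution with $u\in L^5_{t,\rm loc}L^{10}_x$, see \cite{BG,JLX}. It conserves the energy
\[
E(u)=\frac12\|\partial_tu\|_2^2+J(u),\qquad J(u)=\int_{\R^3}\Big[\frac{|\nabla u|^2}2-\frac{Vu^2}2+\frac{u^6}6\Big]dx .
\]
The steady states are the critical points of $J$ in $\dot H^1$. We denote their set by $\Sigma$ and write $\vec\phi=(\phi,0)$. The \emph{index} of $\phi\in\Sigma$ is the number $n$ of negative eigenvalues of $\LL_\phi=-\Delta-V+5\phi^4$. One calls $\phi$ \emph{hyperbolic} if zero is neither an eigenvalue nor a resonance of $\LL_\phi$. A solution \emph{scatters to} $\phi$ if $\vec u(t)-\vec\phi-\vec v(t)\to0$ in $\HH$ as $t\to+\infty$ for some free wave $v$. Let $\M_\phi\subset\HH$ be the set of data of such solutions.

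For radial potentials and data, Jia, Liu and Xu \cite{JLX} showed that every solution approaches $\Sigma$ modulo a free wave. Jia, Liu, Schlag and Xu \cite{JLSX1} proved that for generic radial $V$, generic radial data scatter to a stable steady state. In \cite{JLSX2} the same authors treated nonradial data, for the generic potentials that have finitely many steady states, all hyperbolic. They proved that $\M_\phi$ is then a path connected $C^1$ manifold of codimension $n$. They expected generic nonradial solutions to scatter to steady states, and left this open. Their method needs hyperbolicity, because it rests on global reversed Strichartz estimates for $\LL_\phi$. Zero modes can really change the dynamics: for the focusing equation, Chen, Holmer and Shen \cite{CHS} use them to construct a bounded solution with no fixed asymptotic profile.

We treat all $V\in Y$ and all $\phi\in\Sigma$. Let $H_-$ be the span of the eigenfunctions of $\LL_\phi$ with negative eigenvalues, and let $H_+\subset\dot H^1$ be its orthogonal complement for the $L^2$ pairing. For a small fixed $r_0$ and small $y\in H_+$, set
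\[
\Phi(y)=\max_{z\in H_-,\ \|z\|_2\le r_0}J(\phi+y+z)-J(\phi).
\]
We say that $\phi$ is of \emph{minimax type} if $\Phi(y)>0$ for all small $y\ne0$. For $n=0$ this means that $\phi$ is a strict local minimizer of $J$.

\begin{theorem}\label{A}
Let $V\in Y$, and let $\phi$ be any steady state, of index $n$.
\begin{enumerate}
\item[(a)] $\M_\phi$ is path connected, and it is contained in a countable union of $C^1$ submanifolds of $\HH$ of codimension $n$.
\item[(b)] If $\phi$ is of minimax type, then $\M_\phi$ is an embedded $C^\infty$ submanifold of codimension $n$. It is contractible and diffeomorphic to $\HH$.
\item[(c)] If $\phi$ is not of minimax type, then in no neighborhood of $\vec\phi$ is $\M_\phi$ an embedded $C^1$ submanifold of codimension $n$.
\end{enumerate}
\end{theorem}

Hyperbolic states are of minimax type, since $\Phi'(0)=0$ and $\Phi''(0)=\LL_\phi|_{H_+}$ is then coercive. So (b) contains the main theorem of \cite{JLSX2}, with stronger conclusions. The state $\phi=0$ is of minimax type for \emph{every} $V$, because $\Phi(y)\ge J(y)\ge\frac16\|y\|_6^6$. Thus the purely dispersive solutions always form a smooth contractible manifold, whatever the spectrum of $-\Delta-V$ at zero.

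The second theorem settles the generic behavior, again for all potentials.

\begin{theorem}\label{B}
For every $V\in Y$ the functional $J$ has finitely many local minimizers $\phi_1,\dots,\phi_N$. Each $\M_{\phi_i}$ is open and contractible, and $\M_{\phi_1}\cup\dots\cup\M_{\phi_N}$ is dense in $\HH$.
\end{theorem}

Local minimality cannot be replaced by linear stability. In particular, the theorem of \cite{JLSX2} is false without its genericity assumption.

\begin{proposition}\label{C}
There are a radial $V\in C_c^\infty(\R^3)$ and a steady state $\phi$ of index $0$ such that $\M_\phi$ is nowhere dense and is not a $C^1$ submanifold of any finite codimension.
\end{proposition}

We do not assert that solutions outside the dense open set of Theorem \ref{B} converge. For them we only obtain convergence to a steady state, modulo radiation, along a sequence of times.

There are two main difficulties.

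(i) For degenerate $\phi$ the linearized flow does not decay, and it may grow on its center space. We use no dispersive estimate for $\LL_\phi$. The local manifold is built from the exponential gap alone, and an energy argument keeps the solutions on it near $\phi$. Their convergence comes from a global fact: the limit set of any solution contains a steady state. Solutions off the manifold emit a second wave and cannot return. This last idea is taken from \cite{JLSX2}.

(ii) For density, we must move a solution away from a steady state that it visits at very late times, with no control of the flow in between. We do this with a small wave sent in from far away. A gluing argument outside light cones shows that such a wave can extract energy from any steady state that is not a local minimizer.

Sections \ref{s2} and \ref{s3} concern limit sets and steady states. The local manifold is constructed in Section \ref{s4}, and the no-return property is proved in Section \ref{s5}. Section \ref{s6} proves Theorem \ref{A}, and Section \ref{s7} proves Theorem \ref{B} and Proposition \ref{C}.

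\section{Free radiation and asymptotic compactness}\label{s2}

We first fix notation. Decreasing $\beta$, we assume $2<\beta<5/2$. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $\HH$, and $(\cdot,\cdot)$ for the $L^2$ pairing. Let $\Box=\partial_{tt}-\Delta$ and $F(u)=Vu-u^5$. The flow of \eqref{eq} is $S(t)$ and the free flow is $S_0(t)$. Solutions and free waves are identified with their data at $t=0$. For $D\subset\R^{1+3}$ put $\|h\|_{X(D)}=\|1_Dh\|_{L^5_tL^{10}_x}$. For $T\ge0$ let
\[
K_T^\pm=\{\pm t>|x|+T\},\qquad D_T=\{|x|\ge|t|-T\}.
\]
Constants may depend on $V$, on a bound for the energy, and on the steady state under consideration. Integrations by parts are justified by approximation, since $\Box u\in L^1_{t,\rm loc}L^2_x$. We use the following standard facts.

\smallskip
(F1) $E$ bounds the norm and is weakly lower semicontinuous. If $a_m\wto a$ and $E(a_m)\to E(a)$, then $a_m\to a$. A free wave satisfies $\vec v(t)\wto0$ and $\|v(t)\|_6\to0$ as $|t|\to\infty$.

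(F2) If $\Box h+qh=f$ on a time interval with endpoint $t_0$, possibly infinite, then
\[
\sup_t\|\vec h(t)\|+\|h\|_{L^5L^{10}}\le C\big(\|q\|_{L^{5/4}L^{5/2}}\big)\big(\|\vec h(t_0)\|+\|f\|_{L^1L^2}\big).
\]

(F3) We have $1_{D_T}V\in L^1L^3\cap L^{5/4}L^{5/2}$. By the a priori bound of \cite{BG} and finite speed of propagation, every solution satisfies
\[
\|u\|_{X(D_T)}+\|1_{D_T}u\|_{L^4L^{12}}\le C(E(u),T);
\]
see \cite[Lemma 2.2]{JLX} and the remark after it, which use no symmetry. Hence $S(t)$ is a smooth, weakly sequentially continuous diffeomorphism of $\HH$, and $u|_{D_T}\in X(D_T)$ depends smoothly on the data.

(F4) The energy flux through a light cone is the integral of the density of $J$ at $\tilde u(y)=u(t_0\pm|y-x_0|,y)$. Therefore
\[
\|\nabla\tilde u\|_2+\|\tilde u\|_6+\|F(\tilde u)\|_{6/5}\le C(E(u),\|V\|_{3/2}).
\]

(F5) Let $\DD^T_\pm$ be the space of free waves that vanish in $K_T^\pm$. By \cite[Chapter IV]{LP}, $\HH=\DD_+^0\oplus\DD_-^0$ orthogonally. Denote the projections by $P_\pm$. Huygens' principle and density give $P_-S_0(t)a\to0$ as $t\to+\infty$, for each $a\in\HH$.

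\begin{lemma}\label{rad}
As $t\to+\infty$, $S_0(-t)S(t)a$ converges weakly to a limit $\RR a$, uniformly for $a$ in bounded sets. The map $\RR$ is weakly sequentially continuous, and $\RR S(t)=S_0(t)\RR$. If $a_m\wto a$, $t_m\to\infty$ and $S(t_m)a_m\wto b$, then
\begin{equation}\label{two}
\liminf\|\RR a_m\|^2\ge\|\RR a\|^2+\|\RR b\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be a free wave with smooth data supported in $|x|<R$. Then $\partial_t\chi$ is $O(\la x\ra^{-1})$ and is supported in $||t|-|x||\le R$. Foliating this region by cones and using (F4), we get
\begin{equation}\label{tail}
\int_{|t|>s}\int|F(u)\partial_t\chi|\,dx\,dt\le C_\chi\big\||x|^{-1}\big\|_{L^6(|x|>s-R)}\le C_\chi s^{-1/2}
\end{equation}
for $s\ge2R$. Since $\frac d{dt}\la\vec u,\vec\chi\ra=(F(u),\partial_t\chi)$, the first assertion follows by density. It implies the stated properties of $\RR$. Finally, $S_0(t_m)(\RR a_m-\RR a)\wto\RR b$ and $\|\RR a_m\|^2=\|\RR a\|^2+\|\RR a_m-\RR a\|^2+o(1)$, which gives \eqref{two}.
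\end{proof}

We define the energy that is never radiated by
\[
E_\infty(u)=E(u)-\tfrac12\|\RR u\|^2.
\]
It is invariant under the flow and equals $J(\phi)$ on $\M_\phi$. Let $\Omega(u)$ be the set of weak limit points of $\vec u(t)$ as $t\to+\infty$. It is nonempty and invariant.

In the next proof, the multiplier is of the type used in \cite{DR,Sh}, and the last step is a form of the double Duhamel argument of \cite{Ta}.

\begin{proposition}\label{comp}
Let $u$ be a solution and $v=\RR u$. Suppose $t_j\to\infty$ and $\vec u(t_j)\wto\vec w(0)$, where $w$ is a solution. Then
\[
\vec u(t_j)-\vec v(t_j)\to\vec w(0)\ \text{ in }\HH,\qquad E(w)=E_\infty(u).
\]
Moreover, for all $T\ge0$ and $\lambda\ge1$,
\begin{equation}\label{Xconv}
\|u(t_j+\cdot)-w\|_{X(D_T\cap\{t\ge-t_j\})}\to0,\qquad \sup_t\int_{|x|>\lambda}w^6\,dx\lesssim\lambda^{2-\beta}.
\end{equation}
\end{proposition}

\begin{proof}
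\step{Step 1: tightness in $L^6$.} Put $r=|x|$, $y=ru$ and $L=\partial_t+\partial_r$. Let $e_1,e_2,e_3$ be the integrals over $\mathbb S^2$ of $|Ly|^2$, $r^{-2}|\nabla_{\mathbb S^2}y|^2$ and $y^6/(3r^4)$. Multiplying the equation for $y$ by $2Ly$ gives
\[
(\partial_t-\partial_r)e_1+L(e_2+e_3)+\frac2re_2+\frac4re_3=2\int_{\mathbb S^2}Vy\,Ly .
\]
Fix $t_1\ge0$. For $0\le t\le t_1$ set
\[
p=\beta-1,\qquad\sigma=\lambda+(t_1-t)/3,\qquad\varrho=\min\{1,(r/\sigma)^p\}.
\]
Since $p\le3/2$, we have $\varrho_t-\varrho_r\le0$ and $\varrho_t+\varrho_r\le2\varrho/r$. Also $\varrho r|V|\lesssim\sigma^{-p}$. By Hardy's inequality,
\[
\frac d{dt}\int_0^\infty\varrho\,(e_1+e_2+e_3)\,dr\le2\iint\varrho r|V|\,\frac{|y|}r\,|Ly|\lesssim\sigma^{-p}.
\]
As $p>1$, integration in $t$ yields
\[
\int_{|x|>\lambda}u^6(t_1)\,dx\lesssim\lambda^{2-\beta}+\int\min\Big\{1,\frac{|x|}{\lambda+t_1/3}\Big\}^p\Big[|\nabla_{t,x}u|^2+\frac{u^2}{|x|^2}+u^6\Big](0)\,dx .
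\]
The last term tends to zero as $\lambda+t_1\to\infty$. So $\{u(t)\}_{t\ge0}$ is tight in $L^6$, and the second part of \eqref{Xconv} holds.

\step{Step 2: precompactness in $L^6$.} Suppose $\{u(t)\}_{t\ge0}$ is not precompact in $L^6$. By the description of the defect of compactness of the Sobolev embedding \cite{Ge} and Step 1, there are $s_j\to\infty$, $\lambda_j\to0$ and $x_j$ such that
\[
u_j(t,x)=\lambda_j^{1/2}u(s_j+\lambda_jt,x_j+\lambda_jx)
\]
has a nonzero weak limit at $t=0$. The function $u_j$ solves \eqref{eq} with a potential that has the same $L^{3/2}$ norm as $V$ and tends to zero uniformly. By (F3), a subsequence converges weakly to a nonzero solution $U\in L^5L^{10}(\R^{1+3})$ of $\Box U+U^5=0$. This solution approaches a free wave $g$ as $t\to-\infty$.

Let $\chi$ be as in \eqref{tail}. At time $-s_j/\lambda_j$ the product $\la\vec u_j,\vec\chi\ra$ tends to zero, since it pairs the fixed datum $\vec u(0)$ with functions whose frequencies tend to infinity. The bound \eqref{tail} holds uniformly for the $u_j$. Hence $|\la\vec U(-s),\vec\chi(-s)\ra|\le C_\chi s^{-1/2}$ for large $s$. So $g=0$, and $U=0$ by (F2), a contradiction.

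\step{Step 3: strong convergence.} By Step 2, $u(t_j+t)\to w(t)$ in $L^6$, locally uniformly in $t$. Together with tightness, this gives convergence in $L^\infty L^6$ on $D_T\cap\{t\ge-t_j\}$. Interpolating with the $L^4L^{12}$ bound in (F3) proves the first part of \eqref{Xconv}. In particular,
\[
F_j:=1_{D_0\cap\{t\ge-t_j\}}F(u(t_j+\cdot))\quad\text{converges in }L^1L^2 .
\]
Let $z_j=\vec u(t_j)-\vec v(t_j)$. Since waves in $\DD_\pm^0$ vanish in $K_0^\pm$,
\begin{align*}
\la z_j,g\ra&=-\int_0^\infty(F_j,\partial_tg)\,dt&&(g\in\DD_+^0),\\
\la z_j,g\ra&=\la S_0(t_j)(\vec u(0)-\vec v(0)),g\ra+\int_{-\infty}^0(F_j,\partial_tg)\,dt&&(g\in\DD_-^0).
\end{align*}
By (F5), both $P_+z_j$ and $P_-z_j$ converge strongly. Thus $z_j\to\vec w(0)$. Expanding $E(z_j+\vec v(t_j))$ with (F1) gives $E(u)=E(w)+\frac12\|v\|^2$.
\end{proof}

The following consequences are immediate.

\begin{corollary}\label{cone}
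The set $\Omega(u)$ is compact in $\HH$, and
\[
\limsup_{t\to\infty}\|\partial_tu(t)\|_{L^2(|x|>t)}\le\|\RR u\|.
\]
A solution scatters to $\phi$ if and only if $\Omega(u)=\{\vec\phi\}$. Two solutions that coincide in some $K_T^+$ have the same $\Omega$ and the same $E_\infty$.
\end{corollary}

\section{Steady states}\label{s3}

We first show that every limit set contains a steady state. The tool is a Carleman inequality that is uniform in the frequency. Inequalities of this kind are classical in the study of embedded eigenvalues; see \cite{IJ}. We prove the version we need.

\begin{lemma}\label{carl}
Let $\omega\in\R\setminus\{0\}$, $\tau\ge2$ and $d=\operatorname{dist}(\tau,\mathbb Z+\frac12)>0$. If $g\in L^2(\R^3)$, $(\Delta+\omega^2)g=f$ and $\la x\ra^\tau f\in L^2$, then
\[
\||x|^{\tau-2}g\|_2\le C(d)\,\tau^{-1}\||x|^\tau f\|_2 .
\]
\end{lemma}

\begin{proof}
Expanding in spherical harmonics, we reduce to
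\[
y''+(\omega^2-l(l+1)r^{-2})y=G,\qquad y,y'\in L^2(0,\infty),
\]
and we must bound $\|r^{\tau-2}y\|_2$ by $\|r^\tau G\|_2$. On $r\ge1$ the homogeneous solutions and their derivatives are bounded, and no nonzero one is in $L^2$. Variation of constants from infinity gives $|y|+|y'|\le C_{l,\omega}\int_r^\infty|G|$. So $r^{\tau-1}(|y|+|y'|)\in L^2(1,\infty)$ by Hardy's inequality. The errors from dyadic cutoffs near $0$ and $\infty$ therefore tend to zero, and we may assume that $y$ has compact support in $(0,\infty)$.

Put $r=e^s$, $a=\tau-1$, $\nu=l+\frac12$, $Z=r^{a-1/2}y$ and $H=r^{a+3/2}G$. The norms to be compared are those of $Z$ and $H$ in $L^2(ds)$. We have
\[
H=AZ-2aZ',\qquad A=\partial_s^2+a^2-\nu^2+\omega^2e^{2s},
\]
and hence
\[
\|H\|_2^2=\|AZ\|_2^2+4a^2\|Z'\|_2^2+4a\|\omega e^sZ\|_2^2 .
\]
Now $(a^2-\nu^2)\|Z\|_2^2=(AZ,Z)+\|Z'\|_2^2-\|\omega e^sZ\|_2^2$ and $|a^2-\nu^2|\ge da$. Thus $da\|Z\|_2^2\le\|H\|_2\|Z\|_2+\|H\|_2^2/(2a)$, which proves the lemma.
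\end{proof}

\begin{proposition}\label{rigid}
For every solution $u$, the set $\Omega(u)$ contains a steady state.
\end{proposition}

\begin{proof}
Fix an irrational $\epsilon\in(0,(\beta-2)/24)$ and put $b(x)=\la x\ra^{-1/2-\epsilon}$.

\step{Step 1: $|w(t,x)|\lesssim b(x)$, uniformly for $w\in\Omega(u)$.} We combine Kirchhoff's formula with the flux bound, as in \cite{Ra}. By compactness, $S_0(t-s)\vec w(s)\wto0$ as $s\to-\infty$. Hence, almost everywhere,
\begin{equation}\label{kir}
|w(t,x)|\le\int\frac{|V||\tilde w|+|\tilde w|^5}{4\pi|x-y|}\,dy,\qquad\tilde w(y)=w(t-|x-y|,y).
\end{equation}
By (F4), the term with $V$ is $\lesssim\|V/|x-\cdot|\|_{6/5}\lesssim b(x)$.

Let $B$ be a set of diameter at most $4R$, and put $m(B)=\sup_{w\in\Omega(u)}\|w(0)\|_{L^6(B)}$. The times $t-|x-y|$, $y\in B$, lie in an interval $I$ of length $4R$. So
\begin{equation}\label{trace}
\int_B\tilde w^2\le\int_I\int_B\Big[\frac{w^2}{4R}+2|w\,\partial_tw|\Big]\lesssim R^2m(B).
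\end{equation}
Take $B=\{R\le|y|\le2R\}$ with $R\ge1$, and use \eqref{Xconv} and (F4). We get
\[
\int_B|\tilde w|^5\le\|\tilde w\|_{L^2(B)}^{1/2}\|\tilde w\|_6^{9/2}\lesssim R^{1/2-\epsilon}.
\]
Hence, for $\delta>0$, the part $|y-x|>\delta\la x\ra$ of the quintic term in \eqref{kir} is at most $C_\delta b(x)$.

Next let $B_R=\{R/2<|y-x|\le R\}$ with $R$ dyadic. The Sobolev and Hardy inequalities give $\sum_R\|\tilde w\|_{L^6(B_R)}^2\lesssim1$. By \eqref{trace},
\begin{equation}\label{kato}
\begin{split}
\int_{|y-x|<2\delta\la x\ra}\frac{\tilde w^4}{|x-y|}\,dy&\lesssim\sum_{R\le4\delta\la x\ra}R^{-1}\|\tilde w\|_{L^2(B_R)}\|\tilde w\|^3_{L^6(B_R)}\\
&\lesssim m\big(\{|y-x|\le4\delta\la x\ra\}\big)^{1/2}.
\end{split}
\end{equation}
By compactness this tends to zero as $\delta\to0$, uniformly in $t$, $x$ and $w$. The same bound holds on forward cones.

Define
\[
\mathcal Af(t,x)=\int_{|y-x|<\delta\la x\ra}\frac{(w^4f)(t-|x-y|,y)}{4\pi|x-y|}\,dy .
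\]
Then $|w|\le C_\delta b+\mathcal A|w|$, and $\mathcal Ab\le b/2$ for small $\delta$. So $f=(|w|-2C_\delta b)_+$ satisfies $f\le\mathcal Af$. The weight $\vartheta=(\la x\ra+|t|)^{-10}$ has comparable values at any two points linked by the kernel of $\mathcal A$. Fubini's theorem and \eqref{kato} on forward cones give, for small $\delta$,
\[
\iint\vartheta w^4f\le\iint\vartheta w^4\mathcal Af\le\frac12\iint\vartheta w^4f .
\]
The left side is at most $\iint\vartheta|w|^5<\infty$. Thus $f=0$, as claimed.

\step{Step 2: averaging in time.} The flow on the compact set $\Omega(u)$ has an invariant probability measure $\mu$. Fix $s\in\R$, and define functions of $(w,x)\in\Omega(u)\times\R^3$ by
\[
g=w(s,x)-w(0,x),\qquad f=F(w(s))(x)-F(w(0))(x).
\]
Then $g\in L^2(\mu\times dx)$ because $\partial_tw\in L^\infty L^2$. By Step 1, $|f|\le C_0\la x\ra^{-2-\epsilon}|g|$.

Composition with the flow is a strongly continuous unitary group $U_t$ on $L^2(\mu)$, and $\Box U_tg=U_tf$. By the spectral theorem, $U_t$ is unitarily equivalent to multiplication by $e^{it\omega(\xi)}$ on some $L^2(d\xi)$. In this representation,
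\[
(\Delta+\omega(\xi)^2)g_\xi=-f_\xi\qquad\text{for almost every }\xi .
\]
Moreover $g_\xi=0$ where $\omega(\xi)=0$, since the pairing of $g$ with any test function of $x$ lies in the range of $U_s-1$. We apply Lemma \ref{carl} for each $\xi$ and integrate. With norms in $L^2(\mu\times dx)$, this gives
\[
\||x|^{\tau-2}g\|_2\le C(d)\,\tau^{-1}C_0\big\||x|^\tau\la x\ra^{-2-\epsilon}g\big\|_2
\]
whenever the right side is finite. Taking $\tau=2+\epsilon,2+2\epsilon,\dots$ shows that $|x|^\tau g\in L^2$ for all $\tau\ge0$. A large integer $\tau$ then gives $g=0$. Using all rational $s$, we conclude that $\mu$-almost every $w$ is stationary.
\end{proof}

Step 1, applied to $u=\phi\in\Sigma$, gives $|\phi|\lesssim b$. Therefore
\[
\LL_\phi=-\Delta+W,\qquad W=5\phi^4-V,\qquad|W|\lesssim\la x\ra^{-2-\epsilon},
\]
and $1_{D_T}W\in L^1L^3\cap L^{5/4}L^{5/2}$.

The ordering argument in part (c) below is of a kind known for analytic monotone dynamical systems; compare \cite{JY}.

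\begin{lemma}\label{steady}
Let $\Sigma_0=\{\phi\in\Sigma:\LL_\phi\ge0\}$.
\begin{enumerate}
\item[(a)] $\Sigma$ is compact in $\dot H^1$, and $J(\Sigma)$ is finite.
\item[(b)] If $\phi\in\Sigma_0$, the kernel of $\LL_\phi$ in $\dot H^1$ is trivial or is spanned by a positive function $\psi\notin L^2$.
\item[(c)] $\Sigma_0$ is finite, and its points are isolated in $\Sigma$. In particular $J$ has finitely many local minimizers, and all of them are strict.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Steady states satisfy $\|\nabla\phi\|_2^2+\|\phi\|_6^6=\int V\phi^2$. So $\Sigma$ is bounded, and it is weakly closed. The right side is weakly continuous, so weak convergence in $\Sigma$ is strong.

The functional $J$ is a continuous polynomial on $\dot H^1$, and $J''(\phi)$ is the identity plus a compact operator. By Lyapunov--Schmidt reduction, the steady states near $\phi$ correspond to the critical points of a real analytic function $j$ on $\ker J''(\phi)$, with the same critical values. By the gradient inequality of {\L}ojasiewicz \cite{Lo}, $j$ is constant on its critical set near $0$. Compactness finishes the proof.

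(b) If $\psi\ne0$ is in the kernel, then $|\psi|$ minimizes the quadratic form, so it is also in the kernel. By Harnack's inequality $\psi$ has no zeros. Hence the kernel is one dimensional, and we may take $\psi>0$. For large $|x|$ we have $\LL_\phi|x|^{-5/4}\le0$, and the maximum principle holds there by Hardy's inequality. So $\psi\gtrsim|x|^{-5/4}$ near infinity.

(c) Let $\Sigma'$ be the compact set of points of $\Sigma_0$ that are not isolated in $\Sigma$, and let $\phi\in\Sigma'$. By (b), $j$ is an analytic function of one variable. Its critical points accumulate at $0$, so it is constant. We obtain a curve of steady states $\phi_s=\phi+s\psi+O(s^2)$. For small $s$, the spectrum of $J''(\phi_s)$ consists of one simple eigenvalue near $0$ and a positive part. That eigenvalue is $0$, since $J''(\phi_s)\partial_s\phi_s=0$. Thus $\phi_s\in\Sigma'$. As $\psi>0$, the functional $\int e^{-|x|}\phi\,dx$ has no maximum on $\Sigma'$. So $\Sigma'$ is empty, and the compact set $\Sigma_0$ is finite. A local minimizer that is not strict would be a limit of other local minimizers.
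\end{proof}

For small $y\in H_+$, the function $z\mapsto J(\phi+y+z)$ is uniformly concave near $0\in H_-$. Its maximum point $z(y)$ is smooth in $y$, with $z(0)=0$. The steady states near $\phi$ are the functions $\phi+y+z(y)$ with $\Phi'(y)=0$, and by Lemma \ref{steady}(a) they satisfy $\Phi(y)=0$. Hence \emph{a steady state of minimax type is isolated in $\Sigma$}.

\section{The local center-stable manifold}\label{s4}

Fix $\phi\in\Sigma$, and let $S_\phi(t)$ be the flow of $\Box h+Wh=0$. Let $-k_1^2\le\dots\le-k_n^2<0$ be the negative eigenvalues of $\LL_\phi$; if $n=0$ we put $k_n=1$. The orthonormal eigenfunctions $\rho_i$ are bounded and decay exponentially. Split $\HH$ into the invariant subspaces
\[
\HH_u=\operatorname{span}\{(\rho_i,k_i\rho_i)\},\qquad\HH_{cs}=\{(h_0,h_1):(k_ih_0+h_1,\rho_i)=0\ \text{for all }i\},
\]
with projections $P_u$ and $P_{cs}$. For $t\ge0$,
\begin{equation}\label{gap}
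\|S_\phi(-t)P_u\|\lesssim e^{-k_nt},\qquad\|S_\phi(t)P_{cs}\|\lesssim1+t .
\end{equation}
For the second bound it suffices to consider data orthogonal to all $\rho_i$. Then $(\LL_\phi h,h)\ge0$, so the conserved energy bounds $\|\partial_th\|_2$. Hence $\|h(t)-h(0)\|_2\lesssim t\|\vec h(0)\|$, and the energy then bounds $\|\nabla h(t)\|_2$.

Given a solution $u$ and a free wave $v$, we write
\[
\eta(t)=\vec u(t)-\vec\phi-\vec v(t),\qquad\delta(v,T)=\sup_{t\ge T}\|v(t)\|_6+\|v\|_{X(t>T)} .
\]
Note that $\delta(v,T)\to0$ as $T\to\infty$. The function $h=u-\phi-v$ solves
\[
\Box h+Wh=-Wv-N(v+h),\qquad N(h)=(\phi+h)^5-\phi^5-5\phi^4h .
\]
Suppose $\delta=\delta(v,T)$ and $\eta(T+j)$ are small. Then (F2) and the implicit function theorem on $[T+j,T+j+1]$ give
\begin{equation}\label{unit}
\begin{split}
&\eta(T+j+1)=B\eta(T+j)+g_j(\eta(T+j)),\qquad B=S_\phi(1),\\
&\sup_{0\le s\le1}\|\eta(T+j+s)\|\lesssim\|\eta(T+j)\|+\delta .
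\end{split}
\end{equation}
The maps $g_j$ are smooth on a fixed ball, with derivatives of each order bounded uniformly in $j$. They satisfy $\|g_j(0)\|\lesssim\delta$ and $\|Dg_j(\eta)\|\lesssim\delta+\|\eta\|$.

The next lemma is the Lyapunov--Perron construction in a scale of weighted spaces, as in \cite{VG}.

\begin{lemma}\label{graph}
Let $\ell\ge1$, let $r>0$ be small depending on $\phi$ and $\ell$, and let $\delta(v,T)\le r^2$. There is a $C^\ell$ map $\Gamma:\HH_{cs}\to\HH_u$ whose graph $\mathcal G$ has the following properties.
\begin{enumerate}
\item[(a)] If $\|\eta(T+j)\|<r$ for all integers $j\ge0$, then $\eta(T)\in\mathcal G$.
\item[(b)] If $\eta(T)\in\mathcal G$ and $\|\eta(T+i)\|<r$ for $0\le i<j$, then $\|P_u\eta(T+j)\|\lesssim r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde g_j(\eta)=\chi(\|\eta\|^2/r^2)g_j(\eta)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[4,\infty)$. Then $\|\tilde g_j\|\lesssim r^2$ and $\|D\tilde g_j\|\lesssim r$ everywhere. Choose $\mu>1$ with $\mu^{\ell+1}<e^{k_n}$. Let $\mathcal X_\mu$ be the space of sequences with $\sup_{j\ge0}\mu^{-j}\|\eta_j\|<\infty$. By \eqref{gap}, a sequence in $\mathcal X_\mu$ solves $\eta_{j+1}=B\eta_j+\tilde g_j(\eta_j)$ with $P_{cs}\eta_0=\xi$ if and only if
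\begin{equation}\label{LP}
\eta_j=B^j\xi+\sum_{0\le i<j}B^{j-1-i}P_{cs}\tilde g_i(\eta_i)-\sum_{i\ge j}B^{j-1-i}P_u\tilde g_i(\eta_i).
\end{equation}
For small $r$ the right side is a contraction on each $\mathcal X_{\mu^m}$, $1\le m\le\ell+1$. Define $\Gamma(\xi)=P_u\eta_0$ from the fixed point. Then (a) holds by uniqueness, and (b) follows from $\|\tilde g_i\|\lesssim r^2$.

To prove smoothness, replace $\tilde g_i$ by $0$ for $i>M$. The resulting maps $\Gamma_M$ are smooth by the implicit function theorem, and $\sup\|\Gamma_M-\Gamma\|\lesssim\mu^{-M}$. Differentiate the truncated equation \eqref{LP} in $\xi$. By induction on $m\le\ell+1$, the $m$-th derivative of the fixed point is bounded in $\mathcal X_{\mu^m}$, uniformly in $M$ and $\xi$. By interpolation, the derivatives of $\Gamma_M$ up to order $\ell$ converge uniformly.
\end{proof}

\section{Channels of energy and the no-return property}\label{s5}

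We quote one linear result from \cite[Lemma 3.4]{JLSX2}. It rests on Meshkov's asymptotics \cite{Me} and an observation of Duyckaerts, Kenig and Merle \cite{DKM}. If $|W|\lesssim\la x\ra^{-2-\epsilon}$, $z\in\HH_u$ and $\vec h(t)=S_\phi(t)z$, then
\begin{equation}\label{chan}
\|\partial_th(t)\|_{L^2(|x|>t)}\ge c\|z\|\qquad(t>0).
\end{equation}
No assumption on the spectrum at zero is needed.

\begin{lemma}\label{nlchan}
For small $\eta\in\HH$,
\begin{equation}\label{nl}
\|\RR(\vec\phi+\eta)\|\ge c\|P_u\eta\|-C\|P_{cs}\eta\|.
\end{equation}
Moreover, let $\gamma$ be a $C^1$ curve in $\HH$ with $\gamma(0)=\vec\phi$ and $P_u\gamma'(0)\ne0$. Then $E_\infty(\gamma(\theta))<J(\phi)$ for small $\theta\ne0$.
\end{lemma}

\begin{proof}
Let $u$ have data $\vec\phi+\eta$. In $D_0$, the function $u-\phi$ agrees with the solution of $\Box h+1_{D_0}(Wh+N(h))=0$ with data $\eta$. By (F2) and (F3), this solution is within $C(\|P_{cs}\eta\|+\|\eta\|^2)$, in $L^\infty\HH$, of the solution of $\Box h+1_{D_0}Wh=0$ with data $P_u\eta$. Now \eqref{chan} and Corollary \ref{cone} give \eqref{nl}, the quadratic term being absorbed.

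For the curve, $E(\gamma(\theta))\le J(\phi)+C\theta^2$ because $\vec\phi$ is a critical point of $E$. For fixed $s>0$, \eqref{nl} and \eqref{gap} give, as $\theta\to0$,
\[
\|\RR\gamma(\theta)\|=\|\RR S(s)\gamma(\theta)\|\ge|\theta|\big(ce^{k_ns}-C(1+s)\big)-o(|\theta|).
\]
Here $c$ and $C$ do not depend on $s$. Choose $s$ large and then $\theta$ small.
\end{proof}

The minimax condition enters through the next lemma. It says that without excess energy, a solution can leave $\phi$ only in the unstable directions.

\begin{lemma}\label{ancient}
Let $\phi$ be of minimax type and let $r_1$ be small. Suppose $w$ is a solution with $E(w)\le J(\phi)$, and $\eta(t)=\vec w(t)-\vec\phi$ satisfies $\|\eta(t)\|\le r_1$ for all $t\le0$. Then $E(w)=J(\phi)$ and $\|P_{cs}\eta(0)\|\lesssim\|\eta(0)\|^2$.
\end{lemma}

\begin{proof}
\step{Step 1: decay of $\partial_tw$.} Put $p_i=(\partial_tw,\rho_i)$, so that $\dot p_i=-J'(w)\rho_i$. Write $w=\phi+y+z$ with $y\in H_+$ and $z\in H_-$. Using $\Phi\ge0$ and the uniform concavity in $z$, we get
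\begin{equation}\label{kin}
\tfrac12\|\partial_tw\|_2^2\le J(\phi)-J(w)\le J(\phi+y+z(y))-J(w)\lesssim|\dot p|^2 .
\end{equation}
Differentiating once more,
\[
\ddot p_i-k_i^2p_i=-5\big((w^4-\phi^4)\partial_tw,\rho_i\big)=O(\alpha(t)|\dot p|),\qquad\alpha=\|w^4-\phi^4\|_2 .
\]
By the $L^8_{t,x}$ Strichartz estimate, $\int_I\alpha\lesssim r_1$ on unit intervals $I\subset(-\infty,0]$. The function $Q=|p|+|\dot p|$ is bounded for $t\le0$. Integrate the equation for $\dot p_i+k_ip_i$ from $0$, and the one for $\dot p_i-k_ip_i$ from $-\infty$. This gives
\[
Q(t)\le Ce^{k_nt}+C\int_{-\infty}^0e^{-k_n|t-s|}\alpha(s)Q(s)\,ds .
\]
The integral operator has norm $O(r_1)$ on $L^\infty$ and on $e^{k_nt/2}L^\infty$. By iteration $Q\lesssim e^{k_nt/2}$, and so $\|\partial_tw\|_2\lesssim e^{k_nt/2}$ by \eqref{kin}.

\step{Step 2: convergence to $\phi$.} It follows that $\vec w(t)$ converges weakly as $t\to-\infty$. The limit is a steady state near $\phi$, hence is $\phi$. So $h=w-\phi$ satisfies $\|h(t)\|_2\lesssim e^{k_nt/2}$. Since
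\[
0\ge E(w)-J(\phi)\ge\tfrac12\|\nabla h\|_2^2-C\|h\|_2^2-C\|\nabla h\|_2^3,
\]
we obtain $\|\eta(t)\|\lesssim e^{k_nt/2}$. In particular $E(w)=J(\phi)$.

\step{Step 3: the direction of exit.} We use \eqref{unit} with $v=0$, so that $g_j=g=O(\|\eta\|^2)$. By \eqref{gap} and the exponential decay, for $j\ge0$,
\[
\eta(-j)=B^{-j}P_u\eta(0)+\sum_{i>j}B^{i-j-1}P_{cs}g(\eta(-i))-\sum_{1\le i\le j}B^{i-j-1}P_ug(\eta(-i)).
\]
Thus the finite quantity $M=\sup_{j\ge0}e^{k_nj/2}\|\eta(-j)\|$ satisfies $M\lesssim\|\eta(0)\|+r_1M$, and so $M\lesssim\|\eta(0)\|$. The case $j=0$ of the formula gives $\|P_{cs}\eta(0)\|\lesssim M^2$.
\end{proof}

\begin{proposition}\label{exit}
Let $\phi$ be of minimax type, let $r>0$ be small depending on $\phi$, and let $v$ be a free wave. There are $T_0$ and $\delta_0\in(0,r)$ with the following property. Suppose that $u$ is a solution, $T\ge T_0$, $\|\eta(T)\|<\delta_0$, and $j$ is the first positive integer with $\|\eta(T+j)\|\ge r$. Then
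\[
\|P_u\eta(T+j)\|\ge r/2\qquad\text{and}\qquad E_\infty(u)<J(\phi).
\]
\end{proposition}

\begin{proof}
Consider solutions $u_m$ and times $T_m\to\infty$ with $\eta_m(T_m)\to0$, and with exit times $t_m=T_m+j_m$. It suffices to prove both conclusions along a subsequence. By \eqref{unit}, $j_m\to\infty$ and $\|\eta_m(t)\|\le Cr$ on $[T_m,t_m]$. By (F1),
\[
E(u_m)\to J(\phi)+\tfrac12\|v\|^2 .
\]
We apply the uniform convergence in Lemma \ref{rad} twice. At the times $T_m$ it gives $\RR u_m\wto v$. At the times $t_m$ it then gives $S_0(-t_m)\eta_m(t_m)\wto0$, so $\la\eta_m(t_m),\vec v(t_m)\ra\to0$. Expanding the energy at time $t_m$, we find
\[
E(\vec\phi+\eta_m(t_m))\to J(\phi).
\]
Pass to a subsequence along which $\vec u_m(0)$ converges weakly and $\eta_m(t_m)\wto\eta_*$. Let $w$ be the solution with data $\vec\phi+\eta_*$. Then $\vec u_m(t_m+t)\wto\vec w(t)$ for each $t$. Hence $\|\vec w(t)-\vec\phi\|\le Cr$ for $t\le0$, and $E(w)\le J(\phi)$.

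Lemma \ref{ancient} gives $E(w)=J(\phi)$, so $\eta_m(t_m)\to\eta_*$ strongly by (F1). Thus $\|\eta_*\|\ge r$, while $\|P_{cs}\eta_*\|\lesssim r^2$ by the same lemma. This proves the first conclusion. It also shows, by \eqref{nl}, that $\RR w\ne0$. Finally, \eqref{two} gives
\[
\limsup E_\infty(u_m)\le J(\phi)-\tfrac12\|\RR w\|^2<J(\phi).\qedhere
\]
\end{proof}

\begin{corollary}\label{capture}
If $\phi$ is of minimax type and $\vec\phi\in\Omega(u)$, then $u$ scatters to $\phi$.
\end{corollary}

\begin{proof}
Take $v=\RR u$. By Proposition \ref{comp}, $E_\infty(u)=J(\phi)$ and $\eta(t_j)\to0$ for some $t_j\to\infty$. Proposition \ref{exit} and \eqref{unit} give $\limsup_{t\to\infty}\|\eta(t)\|\lesssim r$ for every small $r$.
\end{proof}

\section{The global center-stable manifold}\label{s6}

By Corollary \ref{cone}, membership in $\M_\phi$ depends only on the solution inside a forward cone. The next lemma lets us change a solution outside such a cone.

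\begin{lemma}\label{theta}
Let $T\ge0$, let $a$ range over a bounded subset of $\HH$, and let $g\in\DD_\pm^T$ have sufficiently small norm in $X(\pm t>0)$. There are data $\Theta_\pm(a,g)$, smooth in $(a,g)$, such that the solutions with data $a$ and $\Theta_\pm(a,g)$ coincide in $K_T^\pm$, and
\[
\|\Theta_\pm(a,g)-a-g\|\lesssim\|g\|_{X(\pm t>0)} .
\]
\end{lemma}

\begin{proof}
By time reversal it suffices to treat the upper sign. Let $u$ have data $a$. For $t\ge0$ consider
\begin{equation}\label{theq}
h(t)=g(t)-\int_t^\infty\frac{\sin((t-s)|\nabla|)}{|\nabla|}\,1_{D_T}\big[F(u+h)-F(u)\big](s)\,ds .
\end{equation}
Apply (F2) to $h-g$, with $q=1_{D_T}(5u^4-V)$, which is controlled by (F3). A contraction argument gives a unique small solution $h\in X(t>0)$. It is smooth in $(a,g)$, and $\sup_{t\ge0}\|\vec h-\vec g\|\lesssim\|g\|_{X(t>0)}$. By finite speed of propagation, $h=0$ in $K_T^+$. So the cutoff in \eqref{theq} can be dropped, and $u+h$ solves \eqref{eq}. Put $\Theta_+(a,g)=a+\vec h(0)$.
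\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
\step{Step 1: path connectedness.} Let $a\in\M_\phi$ and $g_s=-P_+S_0(s)\RR a$. By (F5), $g_s+S_0(s)\RR a\to0$ as $s\to\infty$, so $\|g_s\|_{X(t>0)}\to0$. Fix a large $s_0$, use Lemma \ref{theta} with $T=0$, and concatenate the paths
\begin{equation}\label{path}
\begin{gathered}
S(s)a\quad(0\le s\le s_0),\qquad\Theta_+(S(s_0)a,\theta g_{s_0})\quad(0\le\theta\le1),\\
\Theta_+(S(s)a,g_s)\quad(s_0\le s<\infty).
\end{gathered}
\end{equation}
All three lie in $\M_\phi$ by Corollary \ref{cone}. The last one equals $S(s)a-S_0(s)\RR a+o(1)$, which tends to $\vec\phi$. So $a$ is joined to $\vec\phi$ in $\M_\phi$.

\step{Step 2: the countable cover.} Take $r$ from Lemma \ref{graph} with $\ell=1$. Let $v$ range over a countable dense set of free waves, and let $T$ range over the integers with $\delta(v,T)\le r^2$. Each $u\in\M_\phi$ satisfies $\sup_{t\ge T}\|\eta(t)\|<r$ for one of these pairs. Its data then lie in $S(-T)(\vec\phi+\vec v(T)+\mathcal G)$, a $C^1$ submanifold of codimension $n$. This completes (a).

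\step{Step 3: smoothness.} Let $\phi$ be of minimax type, $U\in\M_\phi$ and $v=\RR U$. Fix $\ell\ge1$ and a small $r$, and take $T_0,\delta_0$ from Proposition \ref{exit}. Choose $T\ge T_0$ so large that $\delta(v,T)\le r^2$ and the open set
\[
\mathcal O=\{u:\|\eta(T)\|<\delta_0\}
\]
contains $U$. We claim that $u\in\mathcal O$ belongs to $\M_\phi$ if and only if $\eta(T)\in\mathcal G$.

If $u\in\M_\phi$, then $E_\infty(u)=J(\phi)$. By Proposition \ref{exit}, $\|\eta(T+j)\|<r$ for all $j$, so $\eta(T)\in\mathcal G$ by Lemma \ref{graph}(a).

Conversely, let $\eta(T)\in\mathcal G$. At a first exit time, Lemma \ref{graph}(b) and Proposition \ref{exit} would give $r/2\lesssim r^2$, which is false for small $r$. So there is no exit, and $\Omega(u)$ lies within distance $Cr$ of $\vec\phi$. It contains a steady state by Proposition \ref{rigid}. Since $\phi$ is isolated, this state is $\phi$. Corollary \ref{capture} gives $u\in\M_\phi$.

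Hence $\M_\phi$ is an embedded $C^\ell$ submanifold of codimension $n$ near each of its points. As $\ell$ is arbitrary, it is $C^\infty$.

\step{Step 4: contractibility.} On $\M_\phi$ the map $\RR$ is weakly continuous and $\frac12\|\RR a\|^2=E(a)-J(\phi)$. So it is continuous in norm there. By Step 3 and \eqref{unit}, $\sup_{t\ge T}\|\eta(t)\|\lesssim r$ on $\mathcal O\cap\M_\phi$, and $r$ can be taken arbitrarily small. Therefore $S(s)a-S_0(s)\RR a\to\vec\phi$ uniformly for $a$ in any compact set $\mathcal C\subset\M_\phi$. The paths \eqref{path}, with a common $s_0$, then contract $\mathcal C$ to $\vec\phi$ within $\M_\phi$. So all homotopy groups of $\M_\phi$ vanish.

A metrizable Hilbert manifold with this property is contractible \cite{Pa}. Homotopy equivalent separable, infinite dimensional, smooth Hilbert manifolds are diffeomorphic \cite{BK,EE}. This proves (b).

\step{Step 5: necessity.} Suppose $\M_\phi$ is a $C^1$ submanifold of codimension $n$ near $\vec\phi$. By Lemma \ref{nlchan}, its tangent space at $\vec\phi$ is contained in $\HH_{cs}$, and therefore equals $\HH_{cs}$. This space contains $H_+\times\{0\}$, and $H_-\times\{0\}$ is a complement of it. So for each small $y\in H_+$ there is a small $z\in H_-$ with $a=(\phi+y+z,0)\in\M_\phi$. Then
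\[
J(\phi)+\Phi(y)\ge E(a)\ge E_\infty(a)=J(\phi),
\]
so $\Phi\ge0$ near $0$. If $\Phi(y)=0$, then $z=z(y)$ and $\Phi'(y)=0$. In that case $a$ is a steady state which scatters to $\phi$, and so $y=0$. Thus $\phi$ is of minimax type, which proves (c).
\end{proof}

\section{Generic behavior}\label{s7}

We begin by showing that a small incoming wave can extract energy from any steady state that is not a local minimizer. For states of index $0$ we need a linear lemma.

\begin{lemma}\label{inv}
If $\LL_\phi\ge0$, then $\HH$ has no proper closed subspace of finite codimension that is invariant under the group $S_\phi(t)$.
\end{lemma}

\begin{proof}
The annihilator of such a subspace is finite dimensional and invariant under the adjoint group. Its complexification contains a joint eigenvector $(b_0,b_1)\in\dot H^{-1}\times L^2$, with eigenvalue $e^{\lambda t}$. Differentiating at $t=0$ against test functions gives $b_0=\lambda b_1$ and $\LL_\phi b_1=-\lambda^2b_1$. So $\LL_\phi$ has an eigenvalue in $L^2$. It is not negative by assumption, and it is not zero by Lemma \ref{steady}(b). It is not positive by Kato's theorem \cite{Ka}, since $W$ is bounded and $o(|x|^{-1})$.
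\end{proof}

\begin{lemma}\label{extract}
Suppose $\phi\in\Sigma$ is not a local minimizer of $J$. For every $\varepsilon>0$ there are $T\ge0$ and a solution $w$ such that
\[
w=\phi\ \text{ in }K_T^-,\qquad E(w)<J(\phi)+\varepsilon,\qquad E_\infty(w)<J(\phi).
\]
\end{lemma}

\begin{proof}
\step{Step 1: linearization.} Let $Z_\pm^T$ be the space of data of solutions of $\Box h+Wh=0$ that vanish in $K_T^\pm$. Let $\Lambda_\pm=\partial_g\Theta_\pm(\vec\phi,0)$. By \eqref{theq}, $\Lambda_+g=\vec h(0)$, where
\[
h(t)=g(t)+\int_t^\infty\frac{\sin((t-s)|\nabla|)}{|\nabla|}\,1_{D_T}Wh(s)\,ds .
\]
Hence $\Lambda_+g\in Z_+^T$. Conversely, if $h\in Z_+^T$, then $Wh\in L^1L^2(t>0)$ by (F2), and the same formula defines $g\in\DD_+^T$. So $\Lambda_\pm\DD_\pm^T=Z_\pm^T$.

Moreover, $\Lambda_\pm-I$ is compact. Indeed, if $g_m\wto0$, then $\vec h_m(t)$ is uniformly bounded and tends weakly to $0$ for each $t$. Multiplication by $W$ is compact from $\dot H^1$ to $L^2$, and $1_{D_T}W\in L^1L^3$. So $1_{D_T}Wh_m\to0$ in $L^1L^2$ by dominated convergence.

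\step{Step 2: the case $n\ge1$.} Let $h_R$ be the linearized solution with
\[
\vec h_R(-R)=\big(0,\ 1_{|x|>R}\,\rho_1/\|\rho_1\|_{L^2(|x|>R)}\big).
\]
It vanishes in $K_0^-\cap\{t\ge-R\}$, so $\vec h_R(0)$ is bounded by (F2). By \eqref{chan},
\[
(k_1h_R(0)+\partial_th_R(0),\rho_1)=e^{k_1R}\|\rho_1\|_{L^2(|x|>R)}\ge c>0 .
\]
A weak limit as $R\to\infty$ is an element $\Lambda_-g\in Z_-^0$ with $P_u\Lambda_-g\ne0$. By Lemma \ref{nlchan}, the solution with data $\Theta_-(\vec\phi,\theta g)$ has the required properties for small $\theta\ne0$.

\step{Step 3: the case $n=0$.} Put $Z^T=Z_+^T+Z_-^T$. By (F5), $Z^0$ is the range of $\Lambda_+P_++\Lambda_-P_-$, which is the identity plus a compact operator. So $Z^0$ is closed and has finite codimension. The spaces $Z^T$ increase with $T$, hence they are closed and eventually constant. Also $S_\phi(s)Z^T\subset Z^{T+|s|}$. By Lemma \ref{inv}, $Z^T=\HH$ for large $T$. Fix such a $T$.

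Consider the equation
\[
\Theta_+(a,g_+)=\Theta_-(\vec\phi,g_-),\qquad g_\pm\in\DD_\pm^T .
\]
It holds at $a=\vec\phi$, $g_\pm=0$, where its derivative in $(g_+,g_-)$ is onto. So for $a$ near $\vec\phi$ it has solutions $g_\pm$ that tend to $0$ as $a\to\vec\phi$. Choose $a=(\psi,0)$ with $\psi$ close to $\phi$ and $J(\psi)<J(\phi)$. Let $w$ be the solution whose data are the common value of the two sides. Then $w=\phi$ in $K_T^-$, and $E(w)$ is close to $J(\phi)$. In $K_T^+$, $w$ coincides with the solution with data $a$. By Corollary \ref{cone}, $E_\infty(w)=E_\infty(a)\le J(\psi)<J(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{steady}(c), there are finitely many local minimizers, and they are of minimax type with $n=0$. By Theorem \ref{A}(b), each $\M_{\phi_i}$ is open and contractible. It remains to prove density.

\step{Step 1: choice of a solution.} Let $\mathcal O\subset\HH$ be open and nonempty. By Propositions \ref{comp} and \ref{rigid}, $E_\infty$ takes its values in $J(\Sigma)$, which is finite. Choose $u\in\mathcal O$ minimizing $E_\infty$ over $\mathcal O$. Choose $\phi\in\Sigma$ and $t_j\to\infty$ with $\vec u(t_j)\wto\vec\phi$, so that $E_\infty(u)=J(\phi)$. If $\phi$ is a local minimizer, then $u\in\M_\phi$ by Corollary \ref{capture}, and we are done. Suppose it is not.

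\step{Step 2: a perturbation far away.} Take $w$ and $T$ from Lemma \ref{extract}. Put
\[
f_j=\vec w(-t_j)-\vec\phi,\qquad\vec u_j(0)=\vec u(0)+f_j .
\]
The $f_j$ are bounded and supported in $|x|\ge t_j-T$. Let $E_0$ be the energy for $V=0$. For fixed $a\in\HH$ we have $E(a+f_j)=E(a)+E_0(f_j)+o(1)$. Using this for $a=\vec\phi$ and $a=\vec u(0)$, we obtain
\begin{equation}\label{cost}
\limsup\|f_j\|^2\le2\varepsilon,\qquad E(u_j)\to E(u)+E(w)-J(\phi).
\end{equation}
So $u_j\in\mathcal O$ for large $j$, if $\varepsilon$ is small.

\step{Step 3: arrival of the perturbation.} Let $w_j=w(\cdot-t_j)$. For $0\le t\le t_j$, both $u_j-u$ and $w_j-\phi$ are supported in
\[
D^j=\{0\le t\le t_j,\ |x|\ge t_j-t-T\},
\]
which is contained in a time translate of $D_T$. Their difference $d_j$ has zero data at $t=0$, and
\[
|\Box d_j|\lesssim1_{D^j}\big[(|V|+Q_j^4)|d_j|+Q_j^4|u-\phi|\big],\qquad Q_j=|u|+|u_j|+|w_j|+|\phi| .
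\]
By (F3), $\|Q_j\|_{X(D^j)}$ is bounded. By \eqref{Xconv}, $\|u-\phi\|_{X(D^j)}\to0$. So (F2) gives $\vec d_j(t_j)\to0$, and hence $\vec u_j(t_j)\wto\vec w(0)$. Also $\vec u_j(0)\wto\vec u(0)$. Now \eqref{two} and \eqref{cost} yield
\[
\limsup E_\infty(u_j)\le E_\infty(u)+E_\infty(w)-J(\phi)<E_\infty(u).
\]
This contradicts the choice of $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{C}]
By \cite[Theorem 2.1]{JLSX1} and its proof, some radial potential has a sign-changing steady state at which $J''$ is positive definite. This persists under small changes of the potential in $L^{3/2}$. So it holds for some radial $V_1\in C_c^\infty$.

Let $s_*$ be the infimum of those $s\in[0,1]$ for which $sV_1$ has a sign-changing steady state of index $0$. Take such states $\phi_m$ with parameters $s_m\to s_*$. As in Lemma \ref{steady}(a), a subsequence converges in $\dot H^1$ to a steady state $\phi$ of index $0$ for $V=s_*V_1$.

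We claim that $\phi$ changes sign. Suppose instead that $\phi\ge0$, say. Let $\phi_m^\pm$ be the positive and negative parts of $\phi_m$, and let $y^\pm$ be weak limits of $\phi_m^\pm/\|\nabla\phi_m^\pm\|_2$. Testing the equation with $\phi_m^\pm$ gives
\[
\|\nabla y^\pm\|_2^2\le1\le\int V(y^\pm)^2 ,
\]
so $y^\pm\ne0$. Also $y^+y^-=0$ and $\phi y^-=0$. Hence $(\LL_\phi y^-,y^-)\le0$, so $y^-$ is in the kernel of $\LL_\phi$. It is then positive by Lemma \ref{steady}(b), which contradicts $y^+\neq0$. The claim follows, and in particular $s_*>0$.

Suppose $\phi$ were a local minimizer. It would be strict by Lemma \ref{steady}(c). Minimize the functional for $sV_1$ over a small closed ball around $\phi$. As $s\uparrow s_*$ the minimizers converge to $\phi$, by lower semicontinuity and (F1). So for $s<s_*$ close to $s_*$ they are sign-changing steady states of index $0$, contrary to the definition of $s_*$.

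Thus $\phi$ is not a local minimizer, and $\M_\phi$ is nowhere dense by Theorem \ref{B}. Suppose it were a $C^1$ submanifold of finite codimension. Its tangent space at the fixed point $\vec\phi$ would be invariant under $S_\phi(t)$, hence equal to $\HH$ by Lemma \ref{inv}. Then $\M_\phi$ would contain a neighborhood of $\vec\phi$, a contradiction.
\end{proof}

\end{document}
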